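# Almost global asymptotic stability of networks of full-order synchronous generators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider any number of synchronous generators (SGs) joined by an arbitrary resistive-inductive network, with or without an infinite bus. Each SG obeys Park's equations, with stator resistance, saliency, a field winding and any number of damper windings. No flux dynamics is neglected, and the only controller is frequency droop. We construct a strict Lyapunov function for this system. Our main result assumes that the droop constants exceed an explicit threshold and that the magnetic energy of the lossless network has nondegenerate critical points. Then, for any inertias and all sufficiently small losses and loads, every trajectory converges to a synchronous rotation, and almost every trajectory converges to a stable one. The constant in the threshold is optimal. For arbitrary losses and loads, the same conclusion holds under large droop if the first order power flow dynamics is gradient-like. For grid-connected networks we also give a non-asymptotic test. We apply it to a salient-pole SG with three rotor windings, and to a 500 kW synchronverter whose almost global stability Natarajan and Weiss observed but left unproved.

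**Key words.** synchronous machine, Park's equations, damper windings, multi-machine power system, almost global asymptotic stability, energy function.

**AMS classification.** 34D23, 93D20, 93D30, 94C99.

## 1. Introduction

An AC grid works because its generators pull each other into step. The usual explanation is an energy function for the swing equations, in which each generator is a pendulum and the network is a set of algebraic relations. The physical system is much larger. The stator, field and damper windings and the lines all carry fluxes with their own dynamics, and all have resistance. We keep these dynamics, hold the field voltages constant, and let each prime mover supply a torque $T_m-D\omega$, where $\omega$ is the rotor speed and $D>0$ is the droop constant. We ask: *when does a network of such generators, started from an arbitrary state, settle into synchronous rotation?*

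Natarajan and Weiss [14] gave sufficient conditions for one round-rotor SG on an infinite bus, with constant field current and no damper windings. Other conditions for the same fourth order model are in [2]. Global results for reduced machine models are in [8], and for lossless networks of swing equations in [16]. Chiang [5] constructed energy functions on compact sets for swing equations with small losses.

A first-principles multi-machine model was formulated in [6], where stability is proved for one SG feeding a resistive load. The difficulty of going further is described in [18], which therefore works with reduced models. The network results in [4, 9] use a constant field current and no dampers, and those in [9] are local and need an additional angle feedback. The preprint [10] announces global attractivity of a synchronous cycle that is assumed to exist. For our model, existence alone is not enough (see Proposition 6.4). We know of no earlier global synchronization theorem for the full Park model with stator losses, even for one machine on an infinite bus.

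We prove three such theorems. The main one, Theorem 6.2, covers any number of machines, any topology and any inertias, in grid-connected or islanded operation, when losses and loads are small. It also identifies the stable synchronous states with the local minima of the magnetic energy. Its droop condition takes a simple form for the machines of [14]:
$$D>\frac{\psi^2}{2\omega_0L_s},$$
where $\psi$ is the field flux, $L_s$ is the stator inductance and $\omega_0$ is the nominal frequency. Lossless swing equations have no such threshold, but below it the conclusion can fail for arbitrarily small losses. Theorem 6.5 treats arbitrary losses and loads under large droop. Theorem 6.1 is a test for given parameter values.

The model is derived in Section 2 and its steady states are described in Section 3. Section 4 contains the main new step, an exact energy balance for the deviations of all the fluxes from their steady values. It uses the rate of change of the stator flux as a storage variable, in the spirit of Brayton and Moser [3]. Section 5 adds the mechanical part. There we use a cross term like that in [5], and a multivariable form of the periodic potential of Bakaev and Guzh [1] (see [12, 17] for slope-dependent refinements of their method). The theorems are proved in Section 6 and applied in Section 7.

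Our conditions are sufficient, and they may be conservative for a given network. We do not treat capacitors, magnetic saturation, voltage regulators or governor lags.

## 2. Model of a network of SGs

We represent three-phase quantities by complex numbers, using the power invariant Park transformation. We regard $\mathbb C^n$ as a real Euclidean space with $\langle a,b\rangle=\operatorname{Re}\sum\bar a_lb_l$. Operators are real-linear and $^\top$ denotes the adjoint, so that $j^\top=-j$. We write $|z|_A^2=\langle z,Az\rangle$ and $\mathbf 1=(1,\dots,1)$.

There are $N$ machines. In the rotor frame of machine $k$, let $i_k,\lambda_k\in\mathbb C$ be the stator current (positive inwards) and the stator flux. Let $y_k\in\mathbb R^{r_k}$ be the field and damper currents minus their steady values, and let $\phi_k$ be the rotor fluxes, shifted accordingly. Park's model [11, 18] gives
$$\lambda_k=L_ki_k+M_ky_k+m_k,\quad \phi_k=M_k^\top i_k+K_ky_k,\quad \dot\phi_k=-\rho_ky_k,\quad \tau_k=-\langle i_k,j\lambda_k\rangle. \tag{2.1}$$
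Here $\tau_k$ is the electromagnetic torque opposing the rotation and $m_k\in\mathbb C$ is the flux due to the steady field current. The inductance matrix $\begin{bmatrix}L_k&M_k\\M_k^\top&K_k\end{bmatrix}$ is symmetric and positive definite, and $\rho_k>0$ is diagonal. We allow $r_k=0$, which means constant field current and no dampers.

Put $Q_k=M_kK_k^{-1}$. The subtransient inductance is $L_k''=L_k-Q_kM_k^\top>0$. Let $\ell_k$ be its smaller eigenvalue, $\Delta_k=L_k''-\ell_kI\ge0$, and $\kappa=\max_k(\|L_k''\|/\ell_k)^{1/2}$. With $\zeta_k=\lambda_k-\ell_ki_k$ we have
$$\zeta_k=\Delta_ki_k+Q_k\phi_k+m_k,\qquad y_k=K_k^{-1}\phi_k-Q_k^\top i_k,\qquad \tau_k=-\langle i_k,j\zeta_k\rangle. \tag{2.2}$$

The stators belong to a balanced network of resistors, inductors and possibly infinite buses, with $n$ independent loops per phase. Impedance loads are part of this network. We describe it in a frame rotating at speed $\Omega$, and $\delta_k$ is the angle of rotor $k$ in this frame. The symbols $i,\lambda\in\mathbb C^n$, without subscripts, denote the loop currents and the loop fluxes. For real incidence vectors $b_k$ and a real matrix $L_e\ge0$,
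$$i_k=e^{-j\delta_k}b_k^\top i,\qquad \lambda=L_ei+\sum_kb_ke^{j\delta_k}\lambda_k .$$
We assume that every loop contains inductance and resistance. After a real change of loop basis, $L_e+\sum\ell_kb_kb_k^\top=I$. The loop resistance matrix $R$, which includes the stator resistances, is real, symmetric and positive definite.

Define $E=E(\delta)$ by $Ez=\sum b_ke^{j\delta_k}z_k$. Then $\sum\ell_k|(E^\top i)_k|^2\le|i|^2$, and so
$$\lambda=i+\zeta,\qquad \zeta=E(\zeta_k)_{k=1}^N,\qquad |Ez|^2\le\sum_k|z_k|^2/\ell_k. \tag{2.3}$$
Below, $M,Q,\rho$ are block diagonal and $y,\phi,m,\tau$ are stacked vectors. With
$$\Lambda=E\operatorname{diag}(L_k-\ell_kI)E^\top,\qquad \mathcal L=I+E\operatorname{diag}(\Delta_k)E^\top$$
we have
$$\lambda=(I+\Lambda)i+E(My+m)=\mathcal Li+E(Q\phi+m),\qquad \Lambda\ge0,\quad I\le\mathcal L\le\kappa^2I. \tag{2.4}$$
Thus $(\lambda,\phi,\delta)$ determines all the currents. Our model is
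$$\dot\lambda=v-j\Omega\lambda-Ri,\qquad \dot\phi=-\rho y,\qquad J\dot\omega=T_m-D\omega-\tau,\qquad \dot\delta=\omega-\Omega\mathbf 1, \tag{2.5}$$
where $J,D>0$ are diagonal and $T_m$ is constant. Angles are measured modulo $2\pi$. We fix a nominal frequency $\omega_0>0$ and put $T_a=T_m-\omega_0D\mathbf 1$. There are two cases.

* *Grid-connected case.* The infinite buses have frequency $\omega_0$. We take $\Omega=\omega_0$, so that the source vector $v$ is constant. We put $\mathbb M=\mathbb T^N$.
* *Islanded case.* Here $v=0$. We identify the states $(e^{j\alpha}\lambda,\phi,\omega,\delta+\alpha\mathbf 1)$, $\alpha\in\mathbb R$. The dynamics on the quotient does not depend on $\Omega$, which we are free to choose. We let $\mathbb M$ be $\mathbb T^N$ modulo common shifts, with tangent space $\mathbf 1^\perp$.

## 3. Equilibrium points of the network model

We first bound the fluxes uniformly in the resistances. The resistance-weighted norm used below is familiar from induction machines [19].

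**Lemma 3.1.** *All solutions of (2.5) exist and are bounded for $t\ge0$. There is a constant $C_0$, independent of $R,\rho,J,D$ and $T_m$, such that $\limsup_{t\to\infty}(|\lambda|+|\phi|)<C_0$ along every solution.*

*Proof.* Diagonalize $R$ by a real orthogonal change of basis, and put $x=(\lambda-v/(j\omega_0),\phi)$. The inductance matrix taking $(i,y)$ to $(\lambda-Em,\phi)$ is positive definite, since $K_k>0$ and the corresponding Schur complement is $\mathcal L$. Hence $(i,y)=A(\delta)x+f(\delta)$, with $A,f$ bounded and $A\ge aI>0$. These bounds do not involve the resistances. Each complex or real component of $x$ satisfies
$$\tfrac12\tfrac{d}{dt}|x_l|^2=-p_l\langle x_l,(Ax+f)_l\rangle,$$
where $p_l$ is an eigenvalue of $R$ or $\rho$. Order the components so that $p_1\le p_2\le\cdots$. Let $x^{(s)}=(x_l)_{l\ge s}$ and $w_s=\sum_{l\ge s}|x_l|^2/p_l$. With $C_s=\sup|f|+\sup\|A\|\sum_{l<s}|x_l|$ we get
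$$\dot w_s\le-2a|x^{(s)}|^2+2C_s|x^{(s)}|\le-ap_sw_s+C_s^2/a .$$
For $s=1$ this bounds $x$, hence $\tau$ and $\omega$, so solutions are global. Since $|x_s|^2\le p_sw_s$, it also gives $\limsup|x_s|\le\limsup C_s/a$. Induction on $s$ completes the proof. $\square$

We call a compact set $\mathcal K$ of triples $(\lambda,\phi,\delta)$ *absorbing* if every trajectory eventually stays in its interior. By Lemma 3.1, a single $\mathcal K$ is absorbing for all $R,\rho,J,D,T_m$.

For given $\delta$ and $\Omega>0$, a star denotes the steady value of an electrical quantity, determined by $\dot\lambda=0$ and $y=0$. A tilde denotes the deviation from it, for instance $\tilde i=i-i^*$. The normalized admittance matrix is
$$P=j\Omega(R+j\Omega)^{-1}=B+jG,\qquad B=\Omega^2(R^2+\Omega^2)^{-1},\quad G=\Omega R(R^2+\Omega^2)^{-1}.$$
Clearly $\|P\|\le1$ and $B,G>0$. The steady current satisfies
$$i^*=P\Big(\frac v{j\Omega}-\zeta^*\Big),\qquad\text{equivalently}\qquad (P^{-1}+\Lambda)i^*=\frac v{j\Omega}-Em. \tag{3.1}$$
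The symmetric part of $P^{-1}+\Lambda$ is $I+\Lambda$. Hence (3.1) has a unique solution and $\|(P^{-1}+\Lambda)^{-1}\|\le1$. Put
$$u=\dot\lambda=v-j\Omega\lambda-Ri .$$
Subtracting the steady equations gives
$$\tilde i=P\Big(\frac{ju}\Omega-\tilde\zeta\Big),\qquad \tilde\zeta=\Lambda\tilde i+EMy,\qquad (P^{-1}+\Lambda)\tilde i=\frac{ju}\Omega-EMy. \tag{3.2}$$
So for fixed $\delta$ we may use $(u,y)$ as coordinates in place of $(\lambda,\phi)$. All flux and current deviations are linear in $(u,y)$, with bounds independent of $R$.

The *steady accelerating torque* is
$$F(\delta)=T_m-\Omega D\mathbf 1-\tau^*(\delta,\Omega). \tag{3.3}$$
In the islanded case we take $\Omega$ to be a smooth positive function on $\mathbb M$, chosen so that $\sum_kF_k\equiv0$. Such functions are constructed in Section 6. In both cases $F$ is then a vector field on $\mathbb M$. With $\nu=\dot\delta$, the mechanical equation becomes
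$$J\dot\nu+D\nu=F(\delta)-\hat\tau,\qquad \hat\tau=\tilde\tau+\dot\Omega J\mathbf 1,\qquad \dot\Omega=\langle\nabla\Omega,\nu\rangle. \tag{3.4}$$
Each zero of $F$, together with $u=0$, $y=0$, $\nu=0$, is an equilibrium point, that is, a synchronous rotation. A zero is *nondegenerate* if $F'$ is invertible on the tangent space of $\mathbb M$.

**Definition 3.2.** Following [14], we call (2.5) *almost globally asymptotically stable* (aGAS) if every trajectory converges to an equilibrium point, and for almost every initial state the limit is locally exponentially stable.

## 4. An exact energy balance for the windings and the lines

For a parameter $\beta>\kappa$ define
$$S=\tilde H+\tfrac12|\tilde\zeta|_B^2+\frac{\beta\omega_0}{2\Omega^2}|u|_{R^{-1}}^2,\qquad \tilde H=\tfrac12\sum_k\Big(|\tilde i_k|_{\Delta_k}^2+|\tilde\phi_k|_{K_k^{-1}}^2\Big). \tag{4.1}$$
For each $\delta$, this is a positive definite quadratic form in $(u,y)$. Indeed, $S=0$ forces $u,\tilde\zeta,\tilde\phi$ to vanish. Then $\tilde i=0$ by (3.2) and $y=0$ by (2.2).

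**Proposition 4.1.** *Put $\beta_\Omega=\beta\omega_0/\Omega$. Along the trajectories of (2.5),*
$$\dot S=\langle\tilde\tau,\nu\rangle-|y|_\rho^2-\frac1\Omega|u|_G^2-\frac1\Omega\big\langle(\beta_\Omega+jP)u,\dot i\big\rangle-\big\langle jG\tilde\zeta,\dot\zeta+\dot\zeta^*\big\rangle+\dot\Omega\,q, \tag{4.2}$$
*where*
$$q=\frac1\Omega\big\langle P(I-P)(\zeta^*+\tfrac12\tilde\zeta),\tilde\zeta\big\rangle+\frac{\beta\omega_0}{\Omega^3}\langle u,i\rangle .$$

*Proof.* Let $H$ be defined like $\tilde H$, without the tildes. By (2.2),
$$\dot H=\sum_k\langle i_k,\dot\zeta_k\rangle+\langle y,\dot\phi\rangle.$$
Since $\dot\zeta=E(\dot\zeta_k+j\nu_k\zeta_k)_{k=1}^N$, we obtain the first of the identities
$$\dot H=\langle i,\dot\zeta\rangle+\langle\tau,\nu\rangle-|y|_\rho^2,\qquad \dot H^*=\langle i^*,\dot\zeta^*\rangle+\langle\tau^*,\nu\rangle. \tag{4.3}$$
The second is the same computation with $y^*=0$. Because $K_k^{-1}\phi_k^*=Q_k^\top i_k^*$, we have $\tilde H=H-H^*-\langle i^*,\tilde\zeta\rangle$. Therefore
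$$\tfrac d{dt}\tilde H=\langle\tilde\tau,\nu\rangle-|y|_\rho^2+\langle\tilde i,\dot\zeta\rangle-\big\langle\tfrac d{dt}i^*,\tilde\zeta\big\rangle. \tag{4.4}$$

Either $\Omega$ is constant or $v=0$. So (3.1) gives $\frac d{dt}i^*=-P\dot\zeta^*-\dot P\zeta^*$, with $\dot P=P(I-P)\dot\Omega/\Omega$. By (3.2) and $P=B+jG$, the last two terms of (4.4) add up to
$$\frac1\Omega\langle jPu,\dot\zeta\rangle-\langle B\tilde\zeta,\dot\zeta-\dot\zeta^*\rangle-\langle jG\tilde\zeta,\dot\zeta+\dot\zeta^*\rangle+\langle\dot P\zeta^*,\tilde\zeta\rangle .$$
As $\dot\zeta=u-\dot i$, we have $\langle jPu,\dot\zeta\rangle=-|u|_G^2-\langle jPu,\dot i\rangle$. The derivative of $\frac12|\tilde\zeta|_B^2$ cancels the term containing $B$ and adds $\frac12\langle\dot P\tilde\zeta,\tilde\zeta\rangle$.

Finally, differentiating $u/\Omega=v/\Omega-j\lambda-Ri/\Omega$ gives
$$\frac d{dt}\frac u\Omega=-ju-\frac{R\dot i}\Omega+\frac{\dot\Omega\,Ri}{\Omega^2}.$$
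Since $\langle R^{-1}u,ju\rangle=0$, the last term of $S$ has derivative
$$-\frac{\beta_\Omega}\Omega\langle u,\dot i\rangle+\frac{\beta\omega_0}{\Omega^3}\dot\Omega\langle u,i\rangle.$$
Adding these contributions gives (4.2). $\square$

Although $S$ contains $R^{-1}$, no coefficient in (4.2) becomes large as resistances tend to zero or to infinity. We now estimate the right side. Differentiating (2.4) gives
$$u=\mathcal L\dot i+e,\qquad e=E(\nu_ka_k-Q_k\rho_ky_k)_{k=1}^N,\qquad a_k=j\zeta_k-\Delta_kji_k. \tag{4.5}$$
Fix an absorbing set $\mathcal K$, let $\Psi_k=\max_{\mathcal K}|a_k|$, and put
$$X=|\nu|_D,\qquad Y=|y|_\rho,\qquad Z=|u| .$$
By (2.3), on $\mathcal K$ we have $|e|\le c_1X+c_2Y$, where
$$c_1^2=\max_k\frac{\Psi_k^2}{\ell_kD_k},\qquad c_2^2=\max_k\frac{\|Q_k\rho_kQ_k^\top\|}{\ell_k}. \tag{4.6}$$
Let $c_3,\dots,c_7\ge0$ be constants such that, on $\mathcal K$ and for all $\nu$,
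$$|\dot\zeta^*|\le c_3X,\qquad |G\tilde\zeta|\le c_4Y+c_5Z,\qquad |\tilde\tau|_{D^{-1}}\le c_6Y+c_7Z. \tag{4.7}$$
They can be computed as matrix norms from (3.1), (3.2) and $\tilde\tau_k=-\langle\tilde i_k,j\zeta_k\rangle-\langle i_k^*,j\tilde\zeta_k\rangle$. Define
$$\begin{aligned}\mathcal N={}&X^2+Y^2+\frac{\beta_\Omega^2-\kappa^2}{2\beta_\Omega\kappa^2\Omega}Z^2-\frac{\beta_\Omega}{2\Omega}(c_1X+c_2Y)^2\\&-(c_4Y+c_5Z)\big[(c_1+c_3)X+c_2Y+(1-\kappa^{-2})Z\big].\end{aligned} \tag{4.8}$$

**Lemma 4.2.** *If $\beta_\Omega>\kappa$, then on $\mathcal K$*
$$\dot S\le\langle\tilde\tau,\nu\rangle+X^2-\mathcal N+\dot\Omega q .$$

*Proof.* Put $a=|u|_{\mathcal L^{-1}}\ge Z/\kappa$ and $b=|\dot i|_{\mathcal L}\ge|\dot i|$. By (4.5),
$$-2\langle u,\dot i\rangle=|e|_{\mathcal L^{-1}}^2-a^2-b^2.$$
Also $|\langle jPu,\dot i\rangle|\le\kappa ab$. Maximizing over $b$, we get
$$-\langle(\beta_\Omega+jP)u,\dot i\rangle\le\frac{\beta_\Omega}2|e|^2-\frac{\beta_\Omega^2-\kappa^2}{2\beta_\Omega\kappa^2}Z^2 .$$
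Moreover $\dot\zeta=(I-\mathcal L^{-1})u+\mathcal L^{-1}e$, so $|\dot\zeta|\le|e|+(1-\kappa^{-2})Z$. Insert these bounds and (4.7) in (4.2), and drop the term $-|u|_G^2/\Omega$. $\square$

## 5. Asymptotic response of perturbed swing equations

We regard (3.4) as a system of swing equations perturbed by $\hat\tau$. In this section $S$ is any smooth function on the state space which, for each $\delta$, is a positive definite quadratic form in $(u,y)$. We assume that for some $\theta\in(0,1)$ and $\gamma,c>0$, on an absorbing set and for all $\nu$,
$$\dot S\le\langle\hat\tau,\nu\rangle+(1-\theta)X^2-\gamma^{-1}|\hat\tau|_{D^{-1}}^2-c(X^2+Y^2+Z^2). \tag{5.1}$$
Thus the electrical dynamics leaves at least the fraction $\theta$ of the droop damping intact.

Because of losses and loading, $F$ is in general not a gradient on $\mathbb M$. We only require it to be close to one, relative to its own size. Put
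$$\sigma(\delta)=\max_{\nu\ne0}\frac{-\langle F'(\delta)\nu,D^{-1}J\nu\rangle}{|\nu|_D^2}.$$

**Proposition 5.1.** *Assume (5.1), and that all zeros of $F$ are nondegenerate. Suppose that there are $\eta\in(0,4/\gamma)$ and $U\in C^2(\mathbb M)$ such that, everywhere on $\mathbb M$,*
$$\eta\sigma\le\theta,\qquad (1+\eta)\,|F+\nabla U|_{D^{-1}}\le2\sqrt{\eta\Big(1-\frac{\eta\gamma}4\Big)(\theta-\eta\sigma)}\;|F|_{D^{-1}}. \tag{5.2}$$
*Then (2.5) is aGAS. Its equilibrium points are exactly those given by the zeros of $F$. Each is hyperbolic, and its number of unstable eigenvalues equals the number of negative eigenvalues of*
$$(1+\eta)U''-\eta^2F'^\top JD^{-2}F' \tag{5.3}$$
*on the tangent space of $\mathbb M$.*

*Proof.* Define
$$W=S+\tfrac12|\nu|_J^2+(1+\eta)U-\eta\langle F,D^{-1}J\nu\rangle ,$$
and write $\Phi=|F|_{D^{-1}}$. By (3.4) and (5.1),
$$\begin{aligned}\dot W\le{}&(1+\eta)\langle F+\nabla U,\nu\rangle-(\theta-\eta\sigma)X^2-\eta\Phi^2\\&+\eta\Phi|\hat\tau|_{D^{-1}}-\gamma^{-1}|\hat\tau|_{D^{-1}}^2-c(X^2+Y^2+Z^2).\end{aligned}$$
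The two terms containing $\hat\tau$ add up to at most $\eta^2\gamma\Phi^2/4$. Hence (5.2) gives
$$\dot W\le-\Big(\sqrt{\theta-\eta\sigma}\,X-\sqrt{\eta(1-\eta\gamma/4)}\,\Phi\Big)^2-c(X^2+Y^2+Z^2).$$
Since $\sigma$ is bounded, there is $c'>0$ such that on the absorbing set
$$\dot W\le-c'(X^2+Y^2+Z^2+\Phi^2). \tag{5.4}$$
Trajectories are bounded, so by LaSalle's principle they approach the set $\{\nu=0,\ u=0,\ y=0,\ F=0\}$. This set is finite, so every trajectory converges to one of its points.

Such a point lies over the interior of the absorbing set, and $\nabla W=0$ there by (5.2). Let $\mathcal A$ be the Jacobian of the system and $\mathcal H$ the Hessian of $W$ at this point. As $F'$ is invertible, (5.4) implies $\mathcal A^\top\mathcal H+\mathcal H\mathcal A<0$. By the inertia theorem [15], $\mathcal A$ has no imaginary eigenvalues, and it has as many unstable eigenvalues as $\mathcal H$ has negative ones.

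In the coordinates $(u,y,\nu,\delta)$, the block of $\mathcal H$ belonging to $(u,y,\nu)$ is positive definite, and its Schur complement is (5.3). (In the islanded case, use $e^{-j\delta_1}u$ in place of $u$.) Finally, the stable manifolds of the finitely many unstable equilibrium points have positive codimension, hence measure zero. $\square$

The next lemma shows that a bound like (5.2) survives perturbations, even though these move the zeros of $F$.

**Lemma 5.2.** *Let $F_0$ be a smooth vector field on $\mathbb M$ with nondegenerate zeros. Suppose that $|F_0+\nabla U_0|\le\epsilon_0|F_0|$ in some fixed norm, where $U_0$ is smooth and $\epsilon_0<1$. As $F\to F_0$ in $C^1$, there are functions $U\to U_0$ in $C^2$ such that $|F+\nabla U|\le(\epsilon_0+o(1))|F|$ uniformly on $\mathbb M$.*

*Proof.* For $F$ close to $F_0$, the zeros of $F$ are nondegenerate and correspond bijectively to nearby zeros of $F_0$. Moreover $|F|\ge c\operatorname{dist}(\cdot,F^{-1}(0))$ with a uniform $c>0$. Using fixed cutoff functions, choose a smooth map $g:\mathbb M\to\mathbb M$ that takes each zero of $F$ to the corresponding zero of $F_0$, with $g\to\mathrm{id}$ in $C^2$.

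Put $U=U_0\circ g$. The fields $F-F_0\circ g$ and $\nabla U-(\nabla U_0)\circ g$ vanish at the zeros of $F$ and tend to zero in $C^1$. Hence both are $o(1)|F|$, and the claim follows from the triangle inequality. $\square$

## 6. Stability of the network

We begin with the test for given parameter values. Its electrical part involves a quadratic form in three variables, whatever the size of the network. Its mechanical part involves only the steady torque $F$, and it is convex in $U$.

**Theorem 6.1.** *Consider the grid-connected case, and assume that all zeros of $F$ are nondegenerate. Suppose that there are $\beta>\kappa$, $\theta\in(0,1)$ and $\gamma>0$ such that*
$$\mathcal N>\theta X^2+\gamma^{-1}(c_6Y+c_7Z)^2\qquad\text{for all }X,Y,Z\ge0\text{, not all zero}, \tag{6.1}$$
*and that (5.2) holds for some $\eta\in(0,4/\gamma)$ and $U\in C^2(\mathbb M)$. Then (2.5) is aGAS, and its equilibrium points are as described in Proposition 5.1.*

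*Proof.* Here $\dot\Omega=0$, $\beta_\Omega=\beta$ and $\hat\tau=\tilde\tau$. By homogeneity and compactness, (6.1) holds with a margin $c(X^2+Y^2+Z^2)$. So Lemma 4.2 gives (5.1), and Proposition 5.1 applies. $\square$

Next we explain what is meant by small losses and loads. Let $P_0=j\omega_0(R+j\omega_0)^{-1}$. If the stator and line resistances are multiplied by $t$ and the load resistances by $1/t$, then $R=tR_1+R_2/t$ with $R_1,R_2\ge0$. As $t\to0$, $P_0$ tends to the orthogonal projection onto $\ker R_2$.

More generally, fix any real orthogonal projection matrix $\Pi$. We shall require $P_0$ to be close to $\Pi$. Write (3.1) as
$$i^*=(I+P\Lambda)^{-1}P\big(v/(j\Omega)-Em\big). \tag{6.2}$$
This expression is smooth in $P$ near $\Pi$. Indeed, $(I+\Pi\Lambda)z=0$ implies $z=\Pi z$ and then $\langle z,(I+\Lambda)z\rangle=0$, so $z=0$. Let $i^0$ be the value of (6.2) at $P=\Pi$, $\Omega=\omega_0$, and let $\tau^0$ be the corresponding steady torque. The *magnetic energy of the lossless network* is
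$$U_0(\delta)=\tfrac12\langle i^0,(I+\Lambda)i^0\rangle ,$$
which is a function on $\mathbb M$. We have $i^0=\Pi i^0$, and $\Pi[(I+\Lambda)i^0+Em]$ does not depend on $\delta$. Differentiating the latter and taking the inner product with $i^0$ gives
$$\partial_kU_0=-\tfrac12\langle i^0,(\partial_k\Lambda)i^0\rangle-\langle i^0,(\partial_kE)m\rangle=\tau_k^0. \tag{6.3}$$

We can now state our main result. In it, the numbers $\Psi_k$ are computed on a set $\mathcal K$ that is absorbing for all $R,J,D,T_m$, as provided by Lemma 3.1.

**Theorem 6.2.** *Consider the grid-connected or the islanded case, and fix all the data except $R$ and $T_a$. Assume that the critical points of $U_0$ on $\mathbb M$ are nondegenerate, and that*
$$\max_k\frac{\Psi_k^2}{\ell_kD_k}+\max_k\frac{\|Q_k\rho_kQ_k^\top\|}{\ell_k}<\frac{2\omega_0}\kappa. \tag{6.4}$$
*Then there is $\varepsilon>0$ such that (2.5) is aGAS whenever $R>0$ and $\|P_0-\Pi\|+|T_a|<\varepsilon$.*

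*The equilibrium points are hyperbolic and correspond bijectively to the critical points of $U_0$. The number of unstable eigenvalues of each equals the Morse index of its critical point. In particular, if $U_0$ has only one local minimum, then almost all trajectories converge to the same synchronous rotation.*

*Proof.* All limits below are taken as $(P_0,T_a)\to(\Pi,0)$.

*Step 1: the frame.* We have
$$P=\Omega P_0[\omega_0I+(\Omega-\omega_0)P_0]^{-1}.$$
This is smooth in $(P_0,\Omega)$ near $(\Pi,\omega_0)$, and it equals $\Pi$ when $P_0=\Pi$. In the islanded case we must solve
$$\sum_k\big[T_{a,k}-D_k(\Omega-\omega_0)-\tau_k^*\big]=0$$
for $\Omega$. At $(P_0,T_a)=(\Pi,0)$ the left side is $-(\Omega-\omega_0)\sum D_k$, by (6.3) and the shift invariance of $U_0$. The implicit function theorem and the compactness of $\mathbb M$ give a smooth solution with $\Omega\to\omega_0$ in $C^1(\mathbb M)$. Hence in both cases $F\to-\nabla U_0$ in $C^1$, and $\|G\|\le\|P-\Pi\|\to0$.

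*Step 2: the dissipation inequality.* By (3.2) and (6.2), we can take $c_3,c_6,c_7$ fixed and $c_4,c_5\to0$. By (6.4), we can fix $\beta>\kappa$ and $\theta\in(0,1)$ with
$$\beta(c_1^2+c_2^2)<2\omega_0(1-\theta).$$
By the Cauchy–Schwarz inequality, the form $\mathcal N-\theta X^2$ is positive definite when $c_4=c_5=0$ and $\Omega=\omega_0$. Fix $\gamma$ so large that it stays positive definite after subtracting $\gamma^{-1}(c_6Y+c_7Z)^2$. Near the limit, (6.1) then holds with a fixed margin $2c(X^2+Y^2+Z^2)$.

On $\mathcal K$ we have $|q|\le C(Y+Z)$ with a fixed $C$, and $|\dot\Omega|=o(1)X$. So the term $\dot\Omega q$ in Lemma 4.2 is $o(1)(X^2+Y^2+Z^2)$. The same is true of the errors made in replacing $\tilde\tau$ by $\hat\tau$ in $\langle\tilde\tau,\nu\rangle$ and $|\tilde\tau|^2_{D^{-1}}$. Thus (5.1) holds near the limit, with $\theta$ and $\gamma$ fixed.

*Step 3: the potential.* Fix $\eta>0$ so small that $\eta\gamma\le2$ and, near the limit, $\eta\sigma\le\theta/2$. Decrease $\eta$ if necessary, so that at each critical point of $U_0$ the matrix
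$$(1+\eta)U_0''-\eta^2U_0''JD^{-2}U_0''$$
has the same inertia as $U_0''$. The right side of the second inequality in (5.2) is at least $\sqrt{\eta\theta}\,|F|_{D^{-1}}$. Lemma 5.2, with $F_0=-\nabla U_0$ and $\epsilon_0=0$, provides $U\to U_0$ for which the left side is $o(1)|F|_{D^{-1}}$. So Proposition 5.1 applies near the limit, and (5.3) has the inertia of $U_0''$. $\square$

**Remark 6.3.** The limit in Theorem 6.2 is singular. If $R=0$, then $|\lambda-v/(j\omega_0)|$ is conserved, and the model is not aGAS.

Condition (6.4) involves neither $J$ nor $R$. Its second term is of the order of the reciprocal of a subtransient time constant, so in practice it is much smaller than $\omega_0$. The count of unstable eigenvalues is the counterpart for the full model of the synchronizing matrix criterion for phasor models [7].

For round rotors and at most one infinite bus, $U_0$ is the classical potential $-\sum w_{kl}\cos(\delta_k-\delta_l)$, up to a constant and a choice of origins for the angles. (The bus counts as a node with angle zero.) Its critical points are nondegenerate for almost every array $w$. Indeed, unless all the angles agree modulo $\pi$, the pairs with $\sin(\delta_k-\delta_l)\ne0$ form a connected graph. Then $w\mapsto\nabla U_0(\delta)$ is onto, and Sard's theorem applies. At the finitely many remaining points, $\det U_0''$ is a nonzero polynomial in $w$.

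For the machine of [14] we have $r_1=0$, $L_1=L_s$, $\kappa=1$ and $\Psi_1=\psi=|m_1|$. With
$$h=\frac{\psi^2}{2\omega_0L_sD}, \tag{6.5}$$
condition (6.4) reads $h<1$. The next result shows that the factor 2 in (6.4) cannot be increased. The mechanism is the low-speed braking torque known from line-start permanent magnet motors.

**Proposition 6.4.** *Consider this machine on a bus of voltage $V$, with $T_a=0$, $p=R_s/L_s$ and any $J>0$. If $h>1$, then for all sufficiently small $V,p>0$ there is a nonempty open set of initial states from which $|\omega(t)|<\omega_0/2$ for all $t\ge0$.*

*Proof.* In the stationary frame, write the stator flux as $Ve^{j\omega_0t}/(j\omega_0)+re^{j\chi}$. Let $x$ be the angle of the field flux minus $\chi$. For $r$ in a compact subset of $(0,\infty)$, the model becomes
$$\dot r=p\big(\psi\cos x-r+O(V)\big),\qquad \dot x=\omega+O(p),$$
$$J\dot\omega=D(\omega_0-\omega)-\frac{\psi r}{L_s}\sin x+O(V).$$
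Define $x_0\in(0,\pi/4)$ by $\sin2x_0=1/h$, and put $r_0=\psi\cos x_0$. For $r$ near $r_0$, let $x(r)$ be the solution near $x_0$ of $\psi r\sin x=L_sD\omega_0$. The function $\psi\cos x(r)-r$ vanishes at $r_0$, with derivative $-a$, where $a=1-\tan^2x_0>0$. With $z=(x-x(r),\omega)$ we obtain
$$\dot r=p\big[-a(r-r_0)+O(|r-r_0|^2+|z|+V)\big],$$
$$\dot z=Az+O(|z|^2+|r-r_0||z|+V+p).$$
Here $A$ is the Hurwitz matrix of a damped linear oscillator. Let $\|z\|^2$ be a strict quadratic Lyapunov function for $A$. If $\epsilon$ is small and $V,p\le\epsilon^3$, then the vector field points strictly inwards on the boundary of $\{|r-r_0|\le\epsilon,\ \|z\|\le\epsilon^2\}$. This set is therefore forward invariant, and $\omega=O(\epsilon^2)$ in it. $\square$

Finally we allow arbitrary losses and loads. Let $D=s\bar D$, and keep $T_a$ and the remaining data fixed. Consider the first order power flow dynamics on $\mathbb M$:
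$$\bar D\dot\delta=T_a-\tau^*(\delta,\omega_0). \tag{6.6}$$

**Theorem 6.5.** *In the grid-connected or the islanded case, suppose that (6.6) is a Morse–Smale flow without periodic orbits. Then (2.5) is aGAS for all sufficiently large $s$, and its stable equilibrium points correspond bijectively to those of (6.6).*

*Proof.* In the islanded case put $\Omega=\omega_0+\varpi/s$, and solve $\sum F_k=0$ for $\varpi$ by the implicit function theorem at $1/s=0$. In both cases, as $s\to\infty$, we have $\Omega\to\omega_0$ and $F\to F_0$ in $C^1$, where $\bar D^{-1}F_0$ generates (6.6) on $\mathbb M$.

By Meyer's theorem [13], a Morse–Smale flow without periodic orbits admits a smooth function $f$ with the following properties. Its critical points are nondegenerate and are exactly the equilibrium points. Its derivative along the flow is at most a negative constant times the squared distance to these points. Thus
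$$\langle\nabla f,\bar D^{-1}F_0\rangle\le-c|F_0|^2,\qquad |\nabla f|\le C|F_0|.$$
For a small fixed $\mu>0$ it follows that $|F_0+\mu\nabla f|_{\bar D^{-1}}\le\epsilon_0|F_0|_{\bar D^{-1}}$ with $\epsilon_0<1$. Fix $\theta\in(0,1)$ and $\gamma>0$ such that $\theta(1-\gamma/4)>\epsilon_0^2$. Since $\sigma=O(s^{-2})$, Lemma 5.2 gives (5.2) with $\eta=1$ for large $s$.

In place of (4.1), take $S=\frac12|\tilde\lambda|_{R^{-1}}^2+\frac12|\tilde\phi|_{\rho^{-1}}^2$. Since the inductance matrix is positive definite,
$$\dot S=-\langle\tilde\lambda,\tilde i\rangle-\langle\tilde\phi,y\rangle-\langle\tilde\lambda,R^{-1}\dot\lambda^*\rangle-\langle\tilde\phi,\rho^{-1}\dot\phi^*\rangle\le-c(Y^2+Z^2)+C|\nu|^2 .$$
On $\mathcal K$ we also have $|\hat\tau|\le C(Y+Z+|\nu|)$. These constants are independent of large $s$, while $|\nu|^2=O(X^2/s)$ and $|\hat\tau|_{D^{-1}}^2=O(|\hat\tau|^2/s)$. Young's inequality now gives (5.1) for large $s$.

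So Proposition 5.1 applies. The matrix (5.3) tends to $2\mu f''$, which is positive definite exactly at the stable equilibrium points of (6.6). $\square$

For one grid-connected SG, or two islanded SGs, $\mathbb M$ is a circle. The hypothesis of Theorem 6.5 then only says that (6.6) has equilibrium points and that they are nondegenerate.

## 7. Application and examples

For one machine on an infinite bus, the function $U$ can be eliminated from Theorem 6.1.

**Corollary 7.1.** *Let $N=1$ in the grid-connected case. Assume (6.1), and that the zeros of $F$ are simple. Suppose that for some $\eta\in(0,4/\gamma)$ we have $\theta+\eta JF'/D^2\ge0$ and*
$$(1+\eta)\left|\int_0^{2\pi}F\,d\delta\right|<2\sqrt{\eta\Big(1-\frac{\eta\gamma}4\Big)}\int_0^{2\pi}|F|\sqrt{\theta+\frac{\eta JF'}{D^2}}\;d\delta. \tag{7.1}$$
*Then (2.5) is aGAS, and an equilibrium point is stable if and only if $F'<0$ there.*

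*Proof.* Here $\sigma=-JF'/D^2$. Since (7.1) is strict, there is a smooth periodic function $\chi$, vanishing near the zeros of $F$, such that $\int\chi=\int F$ and
$$(1+\eta)|\chi|\le2\sqrt{\eta(1-\eta\gamma/4)(\theta-\eta\sigma)}\,|F|.$$
Then $U'=\chi-F$ defines a periodic $U$ satisfying (5.2). At a zero of $F$, (5.3) equals $-F'(1+\eta-\eta^2\sigma)$. The last factor is positive because $\eta\sigma\le\theta<1$. $\square$

**Example 7.2.** Consider the fourth order model of [14], with the notation of Proposition 6.4 and arbitrary $T_a$. After a shift of $\delta$ we have $F=K(b-\sin\delta)$, where
$$K=\frac{\psi V}{L_s\sqrt{p^2+\omega_0^2}},\qquad b=\frac1K\left(T_a-\frac{\psi^2p\,\omega_0}{L_s(p^2+\omega_0^2)}\right).$$
Put $\alpha=D/\sqrt{JK}$. (The numbers $\alpha$ and $b$ are called $\alpha$ and $\beta$ in [14].)

Here $\tilde\zeta=0$, so we can take $c_2=c_4=c_5=c_6=0$, $c_1^2=2\omega_0h$ and $c_7=c_1/\omega_0$. Condition (6.1) becomes
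$$\theta<1-\beta h,\qquad \gamma>\frac{4h\beta}{\beta^2-1}.$$
Take $\eta=\theta\alpha^2$. By the symmetry $\delta\mapsto-\delta$,
$$\int_0^{2\pi}|b-\sin\delta|\sqrt{1-\cos\delta}\,d\delta\ge\int_0^{2\pi}|\sin\delta|\sqrt{1-\cos\delta}\,d\delta=\frac{8\sqrt2}3 .$$
Let $\theta$ and $\gamma$ approach their bounds. Corollary 7.1 then shows that the model is aGAS if, for some $\beta\in(1,1/h)$,
$$|b|<\frac{8\sqrt2}{3\pi}\cdot\frac{\theta\alpha}{1+\theta\alpha^2}\sqrt{1-\frac{\theta\alpha^2h\beta}{\beta^2-1}},\qquad\theta=1-\beta h. \tag{7.2}$$
The right side is less than 1, so the zeros of $F$ are simple. For small $h$ and $\alpha$ it is close to $1.20\,\alpha$. For comparison, the exact threshold for a weakly damped pendulum is asymptotic to $4\alpha/\pi\approx1.27\,\alpha$.

The 500 kW synchronverter in [14, Example 7.1], without a virtual inductor, has (in SI units)
$$\omega_0=100\pi,\quad V=6000\sqrt3,\quad D=168.87,\quad T_m=54640,$$
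$$J=20.26,\quad L_s=0.0275,\quad R_s=1.08,\quad \psi=33.11 .$$
Natarajan and Weiss report that it appears to be aGAS, but that their conditions do not hold. These data give $h\approx0.376$, $\alpha\approx0.189$ and $b\approx-0.084$. With $\beta=1.1$, the right side of (7.2) exceeds $0.127$. Hence this synchronverter is aGAS.

If $R_s$ is doubled, then $|b|\approx0.20$ and (7.2) fails. For that value, the simulations in [14] show non-synchronous periodic solutions. $\square$

**Example 7.3.** Consider a salient-pole SG with a field winding and two damper windings. We use per-unit values with $\omega_0=1$, and we merge the line into the stator. With $i_1=i_d+ji_q$ and $\lambda_1=\lambda_d+j\lambda_q$, let
$$i_d=0.7(\lambda_d-1.2)+0.45(\lambda_d-z_1)+0.1(\lambda_d-z_2),\qquad i_q=0.9\lambda_q+0.35(\lambda_q-z_3),$$
$$500\dot z_1=\lambda_d-z_1,\qquad 10\dot z_2=\lambda_d-z_2,\qquad 10\dot z_3=\lambda_q-z_3 .$$
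Let $R_s=0.016$, $V=1$, $J=2000$ and $D=25$.

The reactances, including the line, are $X_d\approx1.43$, $X_q\approx1.11$, $X_d'\approx0.87$ and $X_d''=X_q''=0.8$. At 50 Hz, the transient and subtransient time constants are about 1.6 s and 32 ms, the inertia constant is about 3.2 s, and the droop is 4%. We show that this seventh order system is aGAS for $0\le T_a\le0.1$. Thus at light load it synchronizes from almost any initial speed, angle and fluxes.

*Parameters.* The machine has the form (2.1), with $m_1=1.2$, $\phi=(z_1-1.2,\,z_2-1.2,\,z_3)$ and
$$y=\big(0.45(z_1-\lambda_d),\ 0.1(z_2-\lambda_d),\ 0.35(z_3-\lambda_q)\big),\qquad \rho^{-1}=\operatorname{diag}(225,1,3.5).$$
We have $\ell_1=0.8$, $\kappa=1$, $R=0.02$, $|\zeta|=|\zeta_1|/\sqrt{0.8}$ and
$$\zeta_1=0.672+0.36z_1+0.08z_2+0.28jz_3 .$$

*Absorbing set.* Let bars denote upper limits of moduli as $t\to\infty$. The rotor equations give $\bar z_l\le\bar\lambda_1$, so $\bar\zeta_1\le0.672+0.522\bar\lambda_1$. The equation $\dot\lambda=v-(j+R)\lambda+R\zeta$ gives $\bar\lambda_1\le1+\bar\zeta_1$. Hence $\bar\zeta_1<2.5$. So there is an absorbing set on which $|\zeta_1|\le2.5$, $|\lambda_1|\le3.5$ and $|i_1|\le7.5$.

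*Steady values.* Put $\Gamma=\operatorname{diag}(0.7,0.9)$. For a suitable origin of $\delta$,
$$i_1^*=\Gamma\lambda_1^*-0.84,\qquad \lambda_1^*=e^{-j\delta}+0.016ji_1^*.$$
So $\lambda_1^*-e^{-j\delta}$ has modulus less than $0.0283$, and its derivative has modulus less than $0.015$. Consequently $|\zeta_1^*|+|\partial_\delta\zeta_1^*|<1.58$. Also, the torque
$$\tau^*=-\operatorname{Im}\big(0.84\lambda_1^*+0.1(\lambda_1^*)^2\big)$$
differs from $0.84\sin\delta+0.1\sin2\delta$ by less than $0.03$, and the same holds for the derivatives.

*Electrical condition.* We have $|\tilde i_1|\le0.9|\tilde\lambda_1|+\sqrt{226}\,Y$ and $|\tilde\lambda_1|\le\sqrt{0.8}\,Z+0.016|\tilde i_1|$. Therefore
$$|\tilde i_1|\le15.3Y+0.82Z,\qquad |\tilde\lambda_1|\le0.25Y+0.91Z .$$
Moreover $\tilde\zeta_1=\tilde\lambda_1-0.8\tilde i_1$ and $|\tilde\tau|\le1.03|\tilde i_1|+7.5|\tilde\lambda_1|$. Rounding upwards, we may use
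$$(c_1,\dots,c_7)=(0.56,\ 0.17,\ 0.36,\ 0.28,\ 0.04,\ 3.6,\ 1.6).$$
Take $\beta=1.25$, $\theta=0.65$ and $\gamma=40$. The difference between the two sides of (6.1) is at least
$$0.15X^2+0.61Y^2+0.16Z^2-0.38XY-0.04XZ-0.3YZ .$$
The leading principal minors of this form are $0.15$, $0.0554$ and $0.004105$, so (6.1) holds.

*Mechanical condition.* By the estimates for $\tau^*$, the function $F=T_a-\tau^*$ has exactly two zeros, both simple, and $|F'|\le1.07$. Comparing the integrals of $F$ over $[0,\pi]$ and $[\pi,2\pi]$ gives
$$\int_0^{2\pi}|F|\,d\delta\ge3.36-0.06\pi>3.17.$$
By (3.1) and (4.3),
$$\int_0^{2\pi}\tau^*d\delta=G\int_0^{2\pi}\langle j\zeta^*,\partial_\delta\zeta^*\rangle\,d\delta\ge0,$$
because $\zeta^*$ is a linear combination of $1$, $e^{j\delta}$ and $e^{2j\delta}$. So the mean of $\tau^*$ lies in $[0,0.03]$, and $|\int F\,d\delta|\le0.2\pi$.

With $\eta=0.05$ we have $\theta+\eta JF'/D^2\ge0.478$. The left side of (7.1) is then less than $0.66$, and the right side is greater than $0.69$. By Corollary 7.1 the generator is aGAS, with one stable and one unstable synchronous rotation. $\square$
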